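\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\detp}{{\det}_+}

\begin{document}
\title{Topology trivialization and soft modes at the ground state of vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local minima of the mixed $p$-spin glass whose $N$ spins are unit vectors in $\R^m$, in a Gaussian random field. We prove that their expected number tends to one when $(m-1)\xi''(1)<(m-2)\xi'(1)$, which is the zero temperature de Almeida--Thouless condition. Under the reverse inequality, and so always for $m=2$, this expectation grows exponentially and the replica symmetric formula for the ground state energy fails. In the trivial regime the Hessian at the only minimum has no gap. Its limiting density vanishes like $x^{m-1}$, its lowest eigenvalue has a Weibull law on the scale $N^{-1/m}$, and each of the lowest modes puts an explicit fraction of its mass on one spin. This establishes, for matrix-valued couplings, the picture that Franz, Nicoletti, Parisi and Ricci-Tersenghi obtained in 2022 by the cavity method.
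\end{abstract}

\section{Introduction}
In 1978, de Almeida, Jones, Kosterlitz and Thouless \cite{AJKT} studied a mean field spin glass in which the spins are unit vectors instead of signs. Bray and Moore \cite{BM} soon began to count its metastable states and to describe their excitations. Such models are now used as solvable examples of glasses with continuous degrees of freedom. Two basic questions are how many local minima there are and what the vibrational spectrum at the ground state looks like. We answer both in the replica symmetric regime, and we locate the boundary of that regime.

The model is the following. Fix $m\ge2$ and let $\mathbb S_N=(S^{m-1})^N\subset\R^{mN}$. Given $\xi(t)=\sum_{p\ge1}\beta_p^2t^p$ and independent tensors $J^{(p)}\in(\R^{mN})^{\otimes p}$ with i.i.d.\ standard Gaussian entries, set
\begin{equation}\label{model}
H_N(\sigma)=\sum_{p\ge1}\beta_pN^{\frac{1-p}2}\langle J^{(p)},\sigma^{\otimes p}\rangle,
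\qquad\text{so that}\quad
\E H_N(\sigma)H_N(\sigma')=N\xi\Big(\frac{\langle\sigma,\sigma'\rangle}N\Big).
\end{equation}
The term $p=1$ is a Gaussian random field, and the term $p=2$ couples each pair of spins through a random $m\times m$ matrix. This is the vector $p$-spin model of \cite{FNR}. The case $m=1$ would be the Ising mixed $p$-spin model, and $m\to\infty$ formally gives the spherical one. We work under the following hypothesis, whose second part only fixes the unit of energy.

\medskip\noindent\textbf{Assumption I.} The radius of convergence of $\xi$ exceeds $1$, and $(m-1)\xi''(1)=1$.

\medskip
Put $d=m-1$, $n=dN$ and $s^2=\xi'(1)$. Let $r$ be the length of an $N(0,s^2I_m)$ vector. Its law $\nu$ has density $r^dw(r)$ on $(0,\infty)$, where
\[
w(y)=w_0e^{-y^2/2s^2},\qquad w_0=\frac{2^{1-m/2}}{s^m\,\Gamma(m/2)}.
\]
Define
\begin{equation}\label{theta}
\chi=\E r^{-1},\qquad \theta=\E r^{-2}=\frac1{(m-2)s^2}=\frac{(m-1)\xi''(1)}{(m-2)\xi'(1)},
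\end{equation}
with $\theta=\infty$ when $m=2$.

Our motivation comes from \cite{SY,FNPR,FNR}. The first two of these papers concern the two-body model with scalar couplings $J_{ij}\langle\sigma_i,\sigma_j\rangle$ and a Gaussian field of strength $\Delta$. Its cavity equations are those of \eqref{model} with $\xi(t)$ proportional to $t^2/(2m)+\Delta^2t$. Sharma and Young \cite{SY} found that replica symmetry is stable at zero temperature when $\Delta^2>1/(m(m-2))$, that is, when $\theta<1$. Franz, Nicoletti, Parisi and Ricci-Tersenghi \cite{FNPR} predicted that the Hessian at the ground state is gapless throughout this phase. According to their analysis, the density of eigenvalues behaves like $x^{m-1}$ near zero, the lowest eigenvalues have Weibull statistics, and the lowest modes condense on single spins with weight $1-\theta$. A pseudogap with localized modes was predicted in \cite{FNR} for the stable minima of \eqref{model} as well. To our knowledge none of these statements has been proved for either model, and it was not known whether any field makes the minimum unique.

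Let $\Min_N$ be the number of local minima of $H_N$ on $\mathbb S_N$, and let $\sigma^*$ be a global minimizer.

\begin{theorem}[Trivial regime]\label{T1}
Suppose that Assumption I holds, $m\ge3$ and $\theta<1$. Then
\[
\lim_{N\to\infty}\E\,\Min_N=1 .
\]
In particular, $\sigma^*$ is the only local minimum with probability tending to one. Moreover, $H_N(\sigma^*)/N\to-\E r$ in probability.
\end{theorem}

Only the minima trivialize, since the Morse inequalities force at least $2^N$ critical points. As $H_N$ is a Morse function, Theorem \ref{T1} also shows that, with high probability, gradient flow converges to the ground state from almost every starting point.

Write $\Hess(\sigma)$ for the Riemannian Hessian of $H_N$. It is an $n\times n$ matrix acting on vectors $v=(v_1,\dots,v_N)$ with $v_i\perp\sigma_i$. The local field at site $i$ is $h_i(\sigma)=-\langle\sigma_i,\nabla_iH_N(\sigma)\rangle$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Hess(\sigma^*)$, and let $\sigma_{\rm sc}$ be the semicircle law on $[-2,2]$.

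\begin{theorem}[Hessian at the ground state]\label{T2}
Under the hypotheses of Theorem \ref{T1}, the following hold.
\begin{enumerate}
\item[(i)] The measure $\frac1n\sum_a\delta_{\lambda_a}$ converges weakly in probability to the translate by $\chi$ of the free convolution $\nu\boxplus\sigma_{\rm sc}$. The limit has support $[0,\infty)$, and its density satisfies
\[
\rho(x)\sim\frac{w_0}{(1-\theta)^m}\,x^{m-1}\qquad\text{as }x\downarrow0.
\]
\item[(ii)] Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one. Jointly in distribution, for $j\ge1$ and $(j-1)d<a\le jd$,
\[
N^{1/m}\lambda_a\longrightarrow(1-\theta)\,(m\Gamma_j/w_0)^{1/m}.
\]
\item[(iii)] Fix $j$. Let $i_j$ be the site with the $j$-th smallest local field at $\sigma^*$, and let $V_j$ be spanned by the eigenvectors with indices $(j-1)d<a\le jd$. Then, in probability and uniformly over unit vectors $v\in V_j$,
\[
|v_{i_j}|^2\to1-\theta,\qquad\max_{i\ne i_j}|v_i|\to0.
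\]
\end{enumerate}
\end{theorem}

The threshold is sharp, both for the mean number of minima and for the typical energy.

\begin{theorem}[Beyond the threshold]\label{T3}
Suppose that Assumption I holds, $m\ge2$ and $\theta>1$. Then
\[
\liminf_{N\to\infty}\frac1N\log\E\,\Min_N>0,\qquad
\liminf_{N\to\infty}\frac1N\E\min_{\mathbb S_N}H_N>-\E r.
\]
\end{theorem}

Let us place these results among earlier ones on landscape complexity. Topology trivialization was found by Fyodorov \cite{Fy04,Fy15} for a Gaussian field in a quadratic well, and by Fyodorov and Le Doussal \cite{FLD} on the sphere. Belius, \v Cern\'y, Nakajima and Schmidt \cite{BCNS} proved it for spherical mixed $p$-spin models. Their condition $\xi''(1)<\xi'(1)$ is the limit of ours as $m\to\infty$. Huang and Sellke \cite{HS} treated a fixed number of spheres of growing dimension. Ben Arous, Bourgade and McKenna \cite{BBM} found where the exponential rate vanishes for anisotropic wells and for the elastic manifold. Xu and Zeng \cite{XZ} used trivialization to determine the Hessian spectrum at the global minimum of locally isotropic fields. In all these trivial phases the limiting spectrum is separated from zero. For Ising spins, McKenna and Wu \cite{MW} recently showed that the annealed complexity of local minima is positive for every mixture and every field. Theorems \ref{T1} and \ref{T3} settle the cases in between: trivialization is possible exactly when the spins have at least three components.

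\subsection*{Proof ideas, new ingredients and limitations}
Our plan is the one used by Xu and Zeng \cite{XZ}, who build on \cite{Fy15,BCNS}. If the Kac--Rice integral tends to exactly one, its integrand describes the ground state. The Hessian in that integrand is a GOE matrix plus a shift, and locating the free parameter in the shift gives the spectrum. For \eqref{model} the integral turns out to be a mixture of the Kac--Rice integrals of the isotropic model in \cite{XZ}, with the single mass replaced by $N$ independent masses (Remark \ref{well}).

These masses come as close to zero as $N^{-1/m}$. Moving one of them to the point of instability has only a polynomial cost, so large deviation estimates cannot give the exact limit. We replace them by three steps. First, Lemma \ref{super} bounds the expected determinant on the positive definite cone, for an arbitrary shift and with a constant independent of the dimension. Second, an explicit change of variables shows that all unstable configurations of masses together contribute $o(1)$. The constant $\theta$ comes out of this computation exactly. Third, for stable masses we run a matrix Brownian motion weighted by its determinant. The inverse matrix is then a martingale, which yields both the limit one and the lowest modes.

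Resolvent martingales along a matrix Brownian motion appear in \cite{vSW}. Weibull statistics and partial localization were proved by Lee and Schnelli \cite{LS} for a Wigner matrix plus an independent diagonal. The energy bound in Theorem \ref{T3} is a zero temperature version of the arguments of Guerra \cite{Gu} and Toninelli \cite{To}.

We do not treat the model with scalar couplings, whose order parameter is an $m\times m$ matrix. We also leave out the point $\theta=1$. For $\theta>1$ our lower bound on the number of minima holds in expectation only.

Section \ref{S2} gives the Kac--Rice representation, and Section \ref{S3} contains the two determinant estimates. We prove Theorem \ref{T1} in Section \ref{S4}, Theorem \ref{T2} in Section \ref{S5} and Theorem \ref{T3} in Section \ref{S6}.

\section{The Kac--Rice representation}\label{S2}
Let $M_t$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent Brownian motions with $\E M_t(a,c)^2=(1+\delta_{ac})t/n$. Let $u_t$ be an independent Brownian motion with $\E u_t^2=t/n$, and set $B_t=M_t+u_tI$. The law of $B$ is invariant under orthogonal conjugation. For a symmetric matrix $P$ and vectors $x,z$,
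\begin{equation}\label{cov}
\begin{gathered}
\E(\tr PB_1)^2=\frac{2\tr P^2+(\tr P)^2}n,\qquad
\E B_1PB_1=\frac{2P+(\tr P)I}n,\\
\E\langle x,B_1z\rangle^2\le\frac3n|x|^2|z|^2 .
\end{gathered}
\end{equation}
Put $\detp A=\det A\cdot\mathbf 1_{\{A\succ0\}}$. For a symmetric matrix $Y$, write
\[
A_t=Y+B_t,\qquad\Psi(Y)=\E\,\detp A_1.
\]
Whenever $y\in\R^N$ is given, $Y$ stands for $\diag(y)\otimes I_d$. We express $\Hess(\sigma)$ in a measurable choice of orthonormal bases of the spaces $\sigma_i^\perp$.

\begin{proposition}\label{KR}
Almost surely $H_N$ is a Morse function. For every Borel function $\Phi\ge0$,
\begin{equation}\label{kr}
\E\sum_{\sigma\text{ local min.}}\Phi\big(H_N(\sigma),h(\sigma),\Hess(\sigma)\big)
=\int_{\R^N}\E\big[\detp A_1\;\Phi(\mathcal E,y+u_1\mathbf 1,A_1)\big]\prod_iw(y_i)\,\dd y .
\end{equation}
Here
\[
\mathcal E=-\frac{\xi'(1)}{\xi'(1)+\xi''(1)}\sum_i(y_i+u_1)+c\sqrt N\,\zeta_0,
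\]
where $\zeta_0$ is an independent standard Gaussian variable and $c$ depends only on $\xi$.
\end{proposition}

\begin{proof}
Fix $\sigma\in\mathbb S_N$ and differentiate the covariance in \eqref{model}. Since $\xi''(1)/N=1/n$, the Euclidean gradient has covariance $s^2I+\sigma\sigma^{\mathsf T}/n$, and $\E[H_N\nabla H_N]=s^2\sigma$. The tangent space of $\mathbb S_N$ is an $n$-dimensional subspace of $\sigma^\perp$. The restriction of the Euclidean Hessian to it has the law of $M_1$ and is independent of $(H_N,\nabla H_N)$.

We may therefore write $-\nabla H_N=sg+u_1\sigma$ with $g$ standard Gaussian. Set $y_i=s\langle g_i,\sigma_i\rangle$. Then $h_i=y_i+u_1$, the Riemannian Hessian is $M_1+\diag(h)\otimes I_d=A_1$, and Gaussian regression on $\nabla H_N$ gives $H_N=\mathcal E$. The Riemannian gradient is the tangential part of $-sg$. It is independent of all these variables and has density $(2\pi s^2)^{-n/2}$ at zero. The Morse property and the Kac--Rice formula now follow from \cite[Chapter 6]{AW}. The volume $|S^{m-1}|^N$, the factor $(2\pi s^2)^{-n/2}$ and the density of $y$ multiply to $\prod_iw(y_i)$.
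\end{proof}

\section{Determinants along a matrix Brownian motion}\label{S3}
In this section $Y$ is any deterministic symmetric matrix. We allow its size to be smaller than $n$, in which case $B_t$ is replaced by a principal minor. The identities \eqref{cov} remain valid.

Let $\mathcal Lf=\frac12\E D^2f[B_1,B_1]$ be the generator of $A_t$. If $A$ is invertible with inverse $G$, then $D^2\det[E,E]=\det A\,((\tr GE)^2-\tr GEGE)$. Hence \eqref{cov} gives $\mathcal L\det=0$, and $\det A_t$ is a martingale.

\subsection{A bound for every shift}
For $K>0$ and symmetric $A$, define
\[
F_K(A)=\min\big\{\tr(GA-I)-\log\det G:\ G\succ0,\ \tr G^2\le K\big\}.
\]
The inequality $\log x\le x-1$ shows that
\begin{equation}\label{tangent}
\detp A\le e^{F_K(A)}.
\end{equation}
The objective is strictly convex, and its minimizer is characterized by
\begin{equation}\label{kkt}
A=G^{-1}-bG,\qquad b\ge0,\qquad b\,(K-\tr G^2)=0.
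\end{equation}
In particular $G$ is a function of $A$ in the sense of functional calculus. If $A\succ0$ and $\tr A^{-2}\le K$, then $b=0$ and $e^{F_K(A)}=\det A$. Otherwise $b>0$.

\begin{lemma}\label{super}
Let $0<\kappa<1$ and $K(t)=\kappa n/(1-\kappa t)$. Then $(1-\kappa t)^{3/2}\exp F_{K(t)}(A_t)$ is a supermartingale on $[0,1]$. Consequently, for every symmetric $Y$,
\[
\Psi(Y)\le(1-\kappa)^{-3/2}\exp F_{\kappa n}(Y).
\]
\end{lemma}

\begin{proof}
The pair $(G,b)$ is continuous in $(K,A)$. By the envelope theorem, $F$ is $C^1$ with $\nabla_AF=G$ and $\partial_KF=-b/2$. On the feasible set $-\log\det$ is $K^{-1}$-strongly convex, so $G$ is $K$-Lipschitz in $A$. Away from the null set $\{A\succ0,\ \tr A^{-2}=K\}$, the function $F$ is smooth.

Where $A\succ0$ and $\tr A^{-2}<K$, we have $e^F=\det A$ and $\mathcal Le^F=0$. Suppose now that $b>0$. Choose a basis in which $G=\diag(g_a)$, and put $k_{ac}=g_ag_c/(1+bg_ag_c)$. Differentiating \eqref{kkt} in a direction $E$ gives
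\[
\dot G_{ac}=-k_{ac}\big(E_{ac}+\delta_{ac}\,g_a\dot b\big),\qquad\sum_ag_a\dot G_{aa}=0.
\]
It follows that
\[
D^2F[E,E]=\tr\dot GE=-\sum_{a\ne c}k_{ac}E_{ac}^2-\sum_a\frac{\dot G_{aa}^2}{k_{aa}}\le-\sum_{a\ne c}k_{ac}E_{ac}^2.
\]
By \eqref{cov} and the inequality $g_ag_c-k_{ac}\le bg_a^2g_c^2$,
\[
e^{-F}\mathcal Le^F\le\frac1{2n}\Big(3\sum_ag_a^2+\sum_{a\ne c}(g_ag_c-k_{ac})\Big)\le\frac{3K+bK^2}{2n}.
\]
Since $K'=K^2/n$, we have $\partial_tF_{K(t)}=-bK^2/(2n)$, which cancels the last term. Thus, almost everywhere,
\[
(\partial_t+\mathcal L)e^{F_{K(t)}}\le\frac{3\kappa}{2(1-\kappa t)}\,e^{F_{K(t)}}.
\]
The process $B$ is a nondegenerate Brownian motion on the symmetric matrices. It\^o's formula therefore holds for functions with locally bounded generalized derivatives \cite[Section 2.10]{Kr}. So the process in the statement is a nonnegative local supermartingale, and hence a supermartingale. The bound on $\Psi$ follows from \eqref{tangent}.
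\end{proof}

\subsection{Stable shifts}
Fix $0<\kappa_0<\kappa<1$, and suppose that $Y\succ0$ and $\frac1n\tr Y^{-2}\le\kappa_0$. Set
\[
G_t=A_t^{-1},\qquad S_t=\frac1n\tr G_t^2,\qquad
\tau=\inf\Big\{t\le1:S_t\ge\frac\kappa{1-\kappa t}\Big\},\qquad T=\tau\wedge1,
\]
with $\inf\emptyset=\infty$. Up to time $T$, the matrix $A_t$ is positive definite and $S_t\le\kappa/(1-\kappa)$. Define a probability measure by
\[
\dd\Q_Y=\frac{\det A_T}{\det Y}\,\dd\PP .
\]
By Girsanov's theorem, the processes
\begin{equation}\label{girs}
\tilde M_t=M_t-\frac2n\int_0^{t\wedge T}G_{t'}\,\dd t',\qquad
\tilde u_t=u_t-\frac1n\int_0^{t\wedge T}\tr G_{t'}\,\dd t'
\end{equation}
have under $\Q_Y$ the joint law that $(M,u)$ has under $\PP$. Put $\tilde B=\tilde M+\tilde uI$. In It\^o's formula $\dd G=-G\,\dd B\,G+G\,\dd B\,G\,\dd B\,G$, the second term equals $\frac1nG(2G+(\tr G)I)G\,\dd t$ by \eqref{cov}. It cancels the drift coming from \eqref{girs}, and so
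\begin{equation}\label{sde}
\dd G_t=-G_t\,\dd\tilde B_t\,G_t,\qquad t\le T.
\end{equation}

\begin{lemma}\label{stable}
Let $\delta=\|Y^{-1}\|/\sqrt n$, so that $\delta\le1$. The following hold with constants depending only on $\kappa_0$, $\kappa$ and $k$.
\begin{enumerate}
\item[(i)] For each integer $k\ge2$, $e^{-C(t\wedge T)}\tr G_{t\wedge T}^k$ is a $\Q_Y$-supermartingale.
\item[(ii)] $\E_{\Q_Y}\sup_{t\le T}\big|S_t-S_0/(1-tS_0)\big|\le C\delta$ and $\Q_Y(\tau\le1)\le C\delta$.
\item[(iii)] $\E[\detp A_1;\tau\le1]\le C\delta\det Y$, and $|\Psi(Y)/\det Y-1|\le C\delta$.
\item[(iv)] $\|M_1-\tilde M_1\|\le Cn^{-1/2}$ and $\E_{\Q_Y}\big[|u_1-\frac1n\tr Y^{-1}|;\tau>1\big]\le Cn^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sde} and \eqref{cov}, the drift of $\tr G^k$ is
\[
\frac k{2n}\sum_{j=0}^{k-2}\big(\tr G^{j+2}\tr G^{k-j}+2\tr G^{k+2}\big).
\]
By H\"older's inequality, $\tr G^{j+2}\tr G^{k-j}\le\tr G^2\tr G^k$, and $\tr G^{k+2}$ obeys the same bound. The drift is thus at most $\frac32k(k-1)S\tr G^k$, which proves (i). In particular,
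\[
\E_{\Q_Y}\tr G_{t\wedge T}^4\le C\tr Y^{-4}\le C\delta^2n^2.
\]

For $k=2$ the same formula reads $\dd S=(S^2+2n^{-2}\tr G^4)\,\dd t+\dd\mathcal N$. Here $\mathcal N$ is a martingale with
\[
\frac{\dd\langle\mathcal N\rangle}{\dd t}\le\frac{12(\tr G^3)^2}{n^3}\le\frac{12S\tr G^4}{n^2}.
\]
Hence $\E_{\Q_Y}\sup_{t\le T}|S_t-S_0-\int_0^tS^2|\le C\delta$. The function $S_0/(1-tS_0)$ solves $\dot x=x^2$, so Gronwall's lemma gives the first bound in (ii). On $\{\tau\le1\}$ we have $S_\tau-S_0/(1-\tau S_0)\ge\kappa-\kappa_0$, and the second bound follows.

On $\{\tau\le1\}$ we also have $\exp F_{K(\tau)}(A_\tau)=\det A_\tau$. By \eqref{tangent}, Lemma \ref{super} and optional stopping,
\[
\E[\detp A_1;\tau\le1]\le(1-\kappa)^{-3/2}\,\E[\det A_\tau;\tau\le1]=(1-\kappa)^{-3/2}\det Y\;\Q_Y(\tau\le1).
\]
Since $\E[\detp A_1;\tau>1]=\det Y\,\Q_Y(\tau>1)$, this proves (iii).

Finally, $\|G_t\|\le C\sqrt n$ for $t\le T$, and $\frac1n\tr G_{t\wedge T}$ is a martingale whose quadratic variation grows at rate at most $3S^2/n$. Part (iv) now follows from \eqref{girs}.
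\end{proof}

\begin{remark}\label{well}
Let $X_n$ be the smooth isotropic field of \cite{XZ} on $\R^n$, normalized so that its Hessian at a point has the law of $B_1$. By the Kac--Rice formula, $\Psi(Y)/\det Y$ is the mean number of local minima of $X_n(x)+\frac12\langle x,Yx\rangle$. Lemma \ref{stable} shows that this mean tends to one whenever $\frac1n\tr Y^{-2}\le\kappa_0<1$ and $\sqrt n\,\lambda_{\min}(Y)\to\infty$. For local minima, this sharpens the vanishing of the exponential rate proved in \cite{BBM} for anisotropic wells.
\end{remark}

\section{The topology trivialization regime}\label{S4}
Assume that $m\ge3$ and $\theta<1$. Fix $\theta<\kappa_1<\kappa_0<\kappa<1$, and let
\[
\mathcal Y=\Big\{y\in(0,\infty)^N:\ \frac1N\sum_iy_i^{-2}\le\kappa_0\Big\}.
\]
We first remove the rest of $\R^N$ from the integral \eqref{kr}.

\begin{lemma}\label{unstable}
If $r_1,\dots,r_N$ are i.i.d.\ with law $\nu$, then
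\[
\int_{\R^N\setminus\mathcal Y}\Psi(Y)\prod_iw(y_i)\,\dd y\le C\,\PP\Big(\frac1N\sum_ir_i^{-2}\ge\kappa_1\Big)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{super} with $\gamma\in(\kappa_1,\kappa_0)$ in place of $\kappa$, and average over $\gamma$. It then suffices to bound
\begin{equation}\label{avg}
\int_{\kappa_1}^{\kappa_0}\int_{\R^N\setminus\mathcal Y}e^{F_{\gamma n}(Y)}\prod_iw(y_i)\,\dd y\,\dd\gamma .
\end{equation}
For such $(y,\gamma)$ the multiplier $b$ in \eqref{kkt} is positive. The minimizer has the form $G=\diag(1/r_i)\otimes I_d$, where
\begin{equation}\label{change}
y_i=r_i-\frac b{r_i},\qquad\gamma=\frac1N\sum_ir_i^{-2}.
\end{equation}
Therefore
\[
e^{F_{\gamma n}(Y)}=e^{-Nbd\gamma}\prod_ir_i^d,\qquad
w(y_i)=w(r_i)\exp\Big(\frac b{s^2}-\frac{b^2}{2s^2r_i^2}\Big)\le w(r_i)\,e^{b/s^2}.
\]
View \eqref{change} as a map $(r,b)\mapsto(y,\gamma)$ on $(0,\infty)^{N+1}$. For $\gamma<1$, the absolute value of its Jacobian is
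\[
\prod_i\Big(1+\frac b{r_i^2}\Big)\cdot\frac2N\sum_i\frac{r_i^{-4}}{1+b/r_i^2}\le2Ne^{Nb\gamma}.
\]
By \eqref{theta}, $1/s^2=(m-2)\theta$. The three exponential factors thus combine to $e^{-Nb(m-2)(\gamma-\theta)}$, while $\prod_ir_i^dw(r_i)$ is the density of $\nu^{\otimes N}$. By the area formula, \eqref{avg} is at most
\[
2N\int_0^\infty e^{-Nb(m-2)(\kappa_1-\theta)}\,\dd b\cdot\PP\Big(\frac1N\sum_ir_i^{-2}\ge\kappa_1\Big).
\]
The first factor does not depend on $N$. The probability tends to zero by the law of large numbers.
\end{proof}

Define a probability measure $\Q$ as follows. Draw $y$ from $\nu^{\otimes N}$ conditioned on $\mathcal Y$, then draw $(M,u)$ from $\Q_Y$, and take $\zeta_0$ independent. Note that $\nu^{\otimes N}(\mathcal Y)\to1$.

\begin{proposition}\label{palm}
We have $\E\,\Min_N\to1$ and $\Q(\tau>1)\to1$. The total variation distance between the law of $(H_N(\sigma^*),h(\sigma^*),\Hess(\sigma^*))$ and the $\Q$-law of $(\mathcal E,y+u_1\mathbf1,A_1)$ tends to zero.
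\end{proposition}

\begin{proof}
Consider the measure $\mathbb K=\detp A_1\prod_iw(y_i)\,\dd y\,\dd\PP$ on the right of \eqref{kr}. For positive $y$, the measure $\det Y\prod_iw(y_i)\,\dd y$ is $\nu^{\otimes N}$. Hence $\mathbb K=\nu^{\otimes N}(\mathcal Y)\,\Q$ on the event $\{y\in\mathcal Y,\ \tau>1\}$.

Under $\Q$, the quantity $\delta=\|Y^{-1}\|/\sqrt n$ is bounded by one and is of order $N^{1/m-1/2}$ in probability. As $m\ge3$, it follows that $\E_\Q\delta\to0$. By Lemma \ref{stable}(ii)--(iii) and Lemma \ref{unstable}, the complement of the above event has vanishing mass under both $\Q$ and $\mathbb K$. So $\mathbb K-\Q\to0$ in total variation. In particular $\E\,\Min_N$, which is the mass of $\mathbb K$, tends to one.

Since $\sigma^*$ is a local minimum, \eqref{kr} shows that the law of the triple at $\sigma^*$ is dominated by the corresponding image of $\mathbb K$. These two measures have masses $1$ and $1+o(1)$, which gives the last claim.
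\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As $\Min_N\ge1$, we have $\PP(\Min_N\ge2)\le\E\,\Min_N-1\to0$. By Lemma \ref{stable}(iv) and the law of large numbers, the free parameter localizes:
\begin{equation}\label{ulim}
u_1\to\chi\quad\text{in $\Q$-probability}.
\end{equation}
Also $\frac1N\sum_iy_i\to\E r$. Integration by parts gives $\chi=\E r/(ds^2)=\E r\cdot\xi''(1)/\xi'(1)$. Hence $\mathcal E/N\to-\E r$, and Proposition \ref{palm} completes the proof.
\end{proof}

\section{The Hessian at the ground state}\label{S5}
By Proposition \ref{palm}, it is enough to prove Theorem \ref{T2} for $A_1$ under $\Q$, and we may work on the event $\{\tau>1\}$. The symbols $o_P$ and $O_P$ refer to $\Q$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By Lemma \ref{stable}(iv) and \eqref{ulim}, $\|A_1-(Y+\tilde M_1+\chi I)\|=o_P(1)$. Here $\tilde M_1$ is a GOE matrix independent of $Y$. The convergence of the spectral measure follows from Pastur's theorem \cite{Pa}.

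To analyze the limit we use Biane's description \cite{Bi}. For $a\in\R$, put
\[
v(a)=\inf\Big\{v\ge0:\int\frac{\nu(\dd r)}{(r-a)^2+v^2}\le1\Big\},\qquad
\psi(a)=a+\int\frac{(a-r)\,\nu(\dd r)}{(r-a)^2+v(a)^2}.
\]
Then $\psi$ is an increasing homeomorphism of $\R$, and $\nu\boxplus\sigma_{\rm sc}$ has density $v(a)/\pi$ at $\psi(a)$. Since $\theta<1$, we have $v(a)=0$ for $a\le0$, and $\psi(0)=-\chi$. For $a>0$ the density $p(r)=r^dw(r)$ of $\nu$ is positive at $a$. So $v(a)>0$, and the first integral equals one at $v=v(a)$. This identifies the support.

Let $a\downarrow0$. Split each integral into a near part $|r-a|\le a/2$ and a far part, on which $|r-a|\ge r/3$. By dominated convergence, the far part of the first integral is at most $\theta+o(1)$. Its near part is $O(a^m/v^2)$, and so $v^2=O(a^m)$. The far part then tends to $\theta$. A second order expansion of $p$ at $a$ shows that the near part is $(1+o(1))\pi p(a)/v+O(a^{m-2})$. Thus
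\[
v(a)\sim\frac{\pi p(a)}{1-\theta}.
\]
Next,
\[
\psi(a)+\chi-a=\int\Big(\frac{a-r}{(r-a)^2+v^2}+\frac1r\Big)\nu(\dd r).
\]
On the far part the integrand is $-\frac a{r(r-a)}+O\big(\frac{v^2}{ar^2}\big)$, which contributes $-\theta a+o(a)$. On the near part the first kernel is odd in $r-a$, and the whole contribution is $O(a^{m-1})$. Hence $\psi(a)+\chi\sim(1-\theta)a$, and the formula for $\rho$ follows.
\end{proof}

For the lowest modes, relabel the sites so that $y_1<y_2<\cdots$. This is also the order of the local fields. Since $\nu([0,x])\sim w_0x^m/m$ as $x\downarrow0$,
\begin{equation}\label{order}
(N^{1/m}y_j)_{j\ge1}\longrightarrow\big((m\Gamma_j/w_0)^{1/m}\big)_{j\ge1}
\end{equation}
in finite dimensional distributions. Take $k=m+1$. For $L>0$, the sum of $(N^{1/m}r_i)^{-k}$ over those $i$ with $N^{1/m}r_i>L$ has mean at most $w_0/L$. Together with \eqref{order}, this gives
\begin{equation}\label{tail}
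\lim_{J\to\infty}\limsup_{N\to\infty}\Q\Big(\sum_{j>J}(N^{1/m}y_j)^{-k}>\varepsilon\Big)=0\quad\text{for every }\varepsilon>0,
\end{equation}
and $\tr Y^{-k}=O_P(N^{k/m})$. By Lemma \ref{stable}(i) and the maximal inequality,
\begin{equation}\label{norm}
\sup_{t\le T}\|G_t\|^2=O_P(N^{2/m})=O_P(n\cdot N^{-1/3}).
\end{equation}

Let $e_a$ be the coordinate vectors of $\R^n$, and put $z_t^a=Y_{aa}G_te_a$. Thus $z_0^a=e_a$.

\begin{lemma}\label{columns}
For fixed $a$ and $c$,
\[
\langle z_1^a,z_1^c\rangle=\frac{\delta_{ac}}{1-\theta}+o_P(1),\qquad\|z_1^a-e_a\|_\infty=o_P(1).
\]
\end{lemma}

\begin{proof}
By \eqref{sde}, $\dd z^a=-G\,\dd\tilde B\,z^a$. By \eqref{cov}, the drift of $\langle z^a,z^c\rangle$ is
\[
S\langle z^a,z^c\rangle+\frac2n\langle z^a,G^2z^c\rangle,
\]
and its quadratic variation grows at rate at most $12n^{-1}\|G\|^2|z^a|^2|z^c|^2$. For $a=c$ the drift is at most $3S|z^a|^2$, so $\sup_{t\le T}|z_t^a|=O_P(1)$. By \eqref{norm}, the martingale part and the second drift term are then $o_P(1)$ uniformly in time. By Lemma \ref{stable}(ii), $S_t=\theta/(1-t\theta)+o_P(1)$ uniformly. Solving the linear equation gives the first claim, because $\exp\int_0^1\frac\theta{1-t\theta}\,\dd t=\frac1{1-\theta}$.

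Each coordinate of $z^a$ is a continuous martingale whose quadratic variation is at most $3n^{-1}\sup\|G\|^2\sup|z^a|^2$. With probability tending to one, this common bound is below $N^{-1/4}$. The exponential martingale inequality and a union bound over the $n$ coordinates give the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Fix $J$. Let $Z$ be the $n\times dJ$ matrix with columns $z_1^a$, $a\le dJ$, and let $Z_0$ be its top $dJ\times dJ$ block. Let $Y_0$ be the corresponding block of $Y$. By Lemma \ref{columns},
\[
Z_0=I+o_P(1),\qquad(1-\theta)Z^{\mathsf T}Z=I+o_P(1).
\]
Let $\hat A_t$ and $\hat Y$ be the minors obtained by deleting the first $dJ$ coordinates, and let $\hat G_t$ be $\hat A_t^{-1}$ extended by zeros. The block of $G_1$ on the deleted coordinates is $Z_0Y_0^{-1}$. The Schur complement formulas therefore give
\begin{equation}\label{schur}
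G_1=ZZ_0^{-1}Y_0^{-1}Z^{\mathsf T}+\hat G_1,\qquad
\frac{\det A_1}{\det Y}=\frac1{\det Z_0}\cdot\frac{\det\hat A_1}{\det\hat Y}.
\end{equation}

Section \ref{S3} applies to $\hat A$; call its stopping time $\hat\tau$. We have $0\preceq\hat G_t\preceq G_t$ before $\tau$, so $\tau>1$ implies $\hat\tau>1$. By \eqref{schur} and Lemma \ref{stable}(i),
\[
\E_{\Q_Y}\big[\tr\hat G_1^k;\ \tau>1,\ \det Z_0\ge\tfrac12\big]
\le2\,\E_{\Q_{\hat Y}}\big[\tr\hat G_1^k;\ \hat\tau>1\big]\le C\tr\hat Y^{-k},
\]
with $C$ independent of $J$. Combining this with \eqref{tail} and \eqref{schur}, we obtain for every $\varepsilon>0$
\[
\lim_{J\to\infty}\limsup_{N\to\infty}\Q\Big(\big\|N^{-1/m}G_1-Z(N^{1/m}Y_0)^{-1}Z^{\mathsf T}\big\|>\varepsilon\Big)=0.
\]

The columns of $\sqrt{1-\theta}\,Z$ are asymptotically orthonormal. By Weyl's inequality, $N^{1/m}\lambda_a=(1-\theta)N^{1/m}y_j+o_P(1)$ for $(j-1)d<a\le jd$. Part (ii) follows from \eqref{order}.

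The limit points in \eqref{order} are almost surely distinct. By the Davis--Kahan theorem, every unit vector in $V_j$ is therefore within $o_P(1)$ of $\sqrt{1-\theta}\sum_ac_az_1^a$ for some unit vector $c$, where the sum runs over $(j-1)d<a\le jd$. The second claim of Lemma \ref{columns} now gives (iii).
\end{proof}

\section{Beyond the threshold}\label{S6}
Throughout this section $m\ge2$ and $\theta\in(1,\infty]$.

\begin{proof}[Proof of the first bound in Theorem \ref{T3}]
Choose $v_*>0$ with $\E(r+v_*)^{-2}=1$. Let $v>v_*$, and fix $\E(r+v)^{-2}<\kappa_0<\kappa<1$. Restricting \eqref{kr} to positive $y$ gives
\[
\E\,\Min_N\ge\int\frac{\Psi(Y)}{\det Y}\,\nu^{\otimes N}(\dd y).
\]
With $\nu^{\otimes N}$-probability tending to one, Lemma \ref{stable} applies to $Y+vI$, with $\delta\le1/(v\sqrt n)$. Shifting the Gaussian variable $u_1$ by $v$ yields
\begin{align*}
\Psi(Y)&=\E\big[\detp(Y+vI+B_1)\,e^{-nvu_1-nv^2/2}\big]\\
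&\ge\det(Y+vI)\;\E_{\Q_{Y+vI}}\big[e^{-nvu_1-nv^2/2};\ \tau>1\big].
\end{align*}
By parts (ii) and (iv) of that lemma, with $\Q_{Y+vI}$-probability tending to one we have $\tau>1$ and $u_1=\frac1n\tr(Y+vI)^{-1}+o(1)$. Put $x=v/(r+v)$. The law of large numbers then gives
\[
\liminf_{N\to\infty}\frac1n\log\E\,\Min_N\ge\E[-\log(1-x)-x]-\frac{v^2}2
\ge\frac{v^2}2\big(\E(r+v)^{-2}-1\big)+\frac13\E x^3.
\]
The right side has a positive limit as $v\downarrow v_*$.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem \ref{T3}]
By symmetry it suffices to bound $\E\max H_N$ from above. For $q\le1$ close enough to one,
\begin{equation}\label{line}
\xi(R)\ge\xi(q)+\xi'(q)(R-q)\qquad\text{for all }R\in[-1,1].
\end{equation}
On $[0,1]$ this is convexity. On $[-1,0]$ the inequality is strict when $q=1$, so it persists for nearby $q$.

Fix such a $q<1$. Set $\varepsilon=\xi'(1)-\xi'(q)$ and $D=\int_q^1t\xi''(t)\,\dd t$. Take independent Gaussian variables $z^0\sim N(0,\xi'(q)I_{mN})$, $z^\alpha\sim N(0,\varepsilon I_{mN})$ and $g_\alpha\sim N(0,ND)$, $\alpha\ge1$. By \eqref{line}, used at $q$ and at $1$, the increments of the process $H_N(\sigma)+g_\alpha$ indexed by $(\sigma,\alpha)$ have variances at most those of $\langle z^0+z^\alpha,\sigma\rangle$.

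Add to both processes the points $\eta_\alpha$ of an independent Poisson process with intensity $\zeta e^{-\zeta x}\dd x$. Apply the Sudakov--Fernique inequality conditionally on these points, first for finitely many $\alpha$ and then in the monotone limit. For i.i.d.\ $X_\alpha$, the variable $\max_\alpha(\eta_\alpha+X_\alpha)$ has the law of $\max_\alpha\eta_\alpha+\zeta^{-1}\log\E e^{\zeta X_1}$. Writing $z^0_1,z^1_1\in\R^m$ for the components at one site and $\E_1$ for expectation over $z_1^1$, we obtain
\begin{equation}\label{rsb}
\begin{split}
\frac1N\E\max H_N&\le\frac1\zeta\E\log\E_1e^{\zeta|z_1^0+z_1^1|}-\frac{\zeta D}2\\
&=\E r+\frac\zeta2\big(\phi(0)-\phi(\varepsilon)-D\big)+O(\zeta^2).
\end{split}
\end{equation}
Here $\phi(\varepsilon)=\E|z||z'|$, where $z,z'\sim N(0,s^2I_m)$ are jointly Gaussian with cross-covariance $(s^2-\varepsilon)I_m$.

Gaussian integration by parts gives $\phi'(\varepsilon)=-\E\langle z/|z|,z'/|z'|\rangle$, which tends to $-1$ as $\varepsilon\downarrow0$. It also gives
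\[
\phi''(\varepsilon)=\E\frac{\tr\Pi_z\Pi_{z'}}{|z||z'|},
\]
where $\Pi_z$ projects onto $z^\perp$. By Fatou's lemma, $\liminf_{\varepsilon\downarrow0}\phi''(\varepsilon)\ge d\theta$. So for $1<\theta'<\theta$ and small $\varepsilon$,
\[
\phi(0)-\phi(\varepsilon)\le\varepsilon-\frac{d\theta'}2\varepsilon^2.
\]
On the other hand, $\xi''(1)=1/d$ gives $D=\varepsilon-\frac d2\varepsilon^2(1+o(1))$. The coefficient of $\zeta$ in \eqref{rsb} is therefore negative for $q$ near one. Taking $\zeta$ small finishes the proof.
\end{proof}

\end{document}
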